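\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\spn}{\mathrm{sp}}

\begin{document}

\title{Kinetic Pathways of Phase Decomposition in Steepest-Entropy-Ascent Quantum Thermodynamics: The Exact Spinodal Limit and Its Collapse in Large Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The steepest-entropy-ascent equation of motion has been reported, on numerical evidence for a binary alloy, to choose between continuous and discontinuous decomposition and so to define a kinetic spinodal. That choice is determined here analytically. For the binary regular solution at finite size, the continuously transforming compositions are proved to form one interval, whose ends follow from a single explicit scalar equation. At a fixed probability cutoff its half-width is asymptotic to $(\ln M_c/9M_c)^{1/4}$, where $M_c$ is an explicit effective number of atoms. The kinetic spinodal therefore collapses onto the critical composition as the system grows. For any number of components and any polynomial mixing energy, the large-system path and incubation time are obtained explicitly. The transformation is proved to be discontinuous at every composition outside an algebraic hypersurface, however deep the quench. The classical spinodal is recovered as the boundary of the region in which some log-concave initial state transforms continuously.
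\end{abstract}

\maketitle

\section{Introduction}

Gibbs distinguished two ways for a uniform solution to lose its stability \cite{gibbs}. In a continuous transformation, the product phases start at the parent composition and move apart. In a discontinuous one, a new phase first appears at a composition far from that of the parent. Classical theory assigns the former to the interior of the spinodal and the latter to the region between the spinodal and the solvus \cite{cahn}, although the division is sharp only in a mean-field limit \cite{binder}. A kinetic theory that selects the mechanism by itself should also say where this division lies.

Steepest-entropy-ascent quantum thermodynamics (SEAQT) has been put forward as such a theory. It evolves the occupation probabilities of energy eigenlevels along the entropy gradient, subject to the conservation laws \cite{beretta,li}. Yamada, von Spakovsky, and Reynolds \cite{yamada} integrated the SEAQT equation for a quenched binary regular solution of $10^4$ atoms. They found a continuous path at 40\;at.\%\;B and a discontinuous path at 30\;at.\%\;B. Using a probability cutoff, they also estimated spinodal curves, which differ from the classical curve and move with the initial state. Later numerical work extended the approach to ordering \cite{yamada2} and to microstructure evolution \cite{mcdonald}. These studies give no formula for the kinetic spinodal, and they leave open whether it persists in large systems or in other alloys.

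The closest analytical results concern the form of the solution. Li and von Spakovsky \cite{li}, and recently Beretta, Ray, and von Spakovsky \cite{ray}, showed that mixtures of canonical distributions (hypoequilibrium states) keep their form in time. Without the composition constraint, the equation is the Fisher--Rao gradient flow of relative entropy. That flow is known to interpolate geometrically between its end states \cite{domingo} and to converge at a rate insensitive to barriers \cite{carrillo}. Geometric interpolation is also known to transfer probability directly between distant peaks \cite{mate}. None of these results decides which compositions transform continuously.

The present paper answers that question. Section~\ref{sec:theory} states the model for any number of components and integrates it. Section~\ref{sec:large} shows that almost every composition transforms discontinuously in a large system (Theorem~\ref{thm:large}). Section~\ref{sec:finite} gives the exact finite-size spinodal of the regular solution and its asymptotic law (Theorem~\ref{thm:finite}). Dimensional time is discussed in Sec.~\ref{sec:time}, and conclusions are drawn in Sec.~\ref{sec:concl}. The proofs are in the Appendices.

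\section{Theory}\label{sec:theory}

\subsection{SEAQT equation of motion}

An alloy with $d+1$ components is described by $c=(c_1,\dots,c_d)$ in the simplex $\Delta$, with $c_0=1-\sum_{i\ge1}c_i$. The level $c$ has energy $E(c)$, degeneracy $g(c)$, and probability density $p(c,t)$. Time is measured in units of the relaxation time $\tau$. In contact with a reservoir at $\beta_R=1/k_BT_R$, the equation of motion is \cite{yamada}
\begin{equation}
\frac{\partial p}{\partial t}=p\big[s-\langle s\rangle+\gamma\cdot(c-\langle c\rangle)-\beta_R(E-\langle E\rangle)\big],
\label{eq:eom}
\end{equation}
where $s=-\ln(p/g)$. The multiplier
\[
\gamma=-\Cov(c,c)^{-1}\Cov(c,s-\beta_RE)
\]
is the unique vector that conserves the alloy composition $\bar c=\langle c\rangle$.

For any positive continuous initial density $p^0$, Eq.~(\ref{eq:eom}) has exactly one positive, continuous, normalized solution,
\begin{equation}
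p(c,t)\propto[p^0(c)]^{u}\,[g(c)e^{-\beta_RE(c)}]^{1-u}\,e^{\lambda(t)\cdot c},
\label{eq:sol}
\end{equation}
where $u=e^{-t}$ and $\lambda(t)$ is fixed by $\langle c\rangle=\bar c$. This is the constrained version of the interpolation formula in Ref.~\onlinecite{domingo}.

To verify it, put $y=\ln(p/g)+\beta_RE$. Equation~(\ref{eq:eom}) says that $\partial_ty+y$ is affine in $c$. Hence $y(t)-e^{-t}y(0)$ is affine, which gives Eq.~(\ref{eq:sol}). The vector $\lambda$ exists and is unique because it minimizes the logarithm of the normalizing integral minus $\lambda\cdot\bar c$, a strictly convex and coercive function. Conversely, $\lambda(t)$ is smooth by the implicit function theorem, so Eq.~(\ref{eq:sol}) makes $\partial_ty+y$ affine. The conservation laws then force the coefficients to be those of Eq.~(\ref{eq:eom}).

\subsection{Pseudo-eigenstructure}

For $N$ atoms in the mean-field approximation,
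\begin{equation}
E(c)=Ne(c),\qquad g_N(c)=\frac{N!}{\prod_{i=0}^d\Gamma(1+Nc_i)} .
\end{equation}
The mixing energy $e$ may be any polynomial, so all Redlich--Kister models \cite{redlich} with temperature-independent coefficients are included. The free energy per atom, in units of $k_BT=1/\beta$, is
\begin{equation}
f_\beta=h+\beta e,\qquad h(c)=\sum_{i=0}^dc_i\ln c_i .
\end{equation}

The regular solution of Ref.~\onlinecite{yamada} has $d=1$ and $e=\frac12Vc(1-c)$ with $V>0$. Its critical temperature is $T_c=V/4k_B$. In that work the factorials are smoothed, and the resulting continuum of compositions is divided into $R$ bins for computation. Here the smoothing is done with the gamma function and the continuum is kept.

\subsection{Specification of initial states}

As in Ref.~\onlinecite{yamada}, the quench starts from the semi-grand canonical state of $N_0\le N$ atoms at a temperature $T_0>T_R$,
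\begin{equation}
p^0(c)\propto g_{N_0}(c)\exp[-\beta_0N_0e(c)+\lambda_0\cdot c].
\label{eq:init}
\end{equation}
The choice $N_0=N$ is equilibrium, and a smaller $N_0$ enlarges the initial fluctuations. Equation~(\ref{eq:sol}) becomes
\begin{equation}
p\propto g_{N_0}^{\,u}\,g_N^{\,1-u}\exp[-M\beta e(c)+\lambda\cdot c],
\label{eq:thermal}
\end{equation}
with $\lambda$ redefined and
\begin{equation}
\begin{split}
M&=uN_0+(1-u)N,\\
M\beta&=uN_0\beta_0+(1-u)N\beta_R .
\end{split}
\end{equation}
The effective inverse temperature $\beta$ increases from $\beta_0$ to $\beta_R$ and can serve as a clock. In terms of it, the time and the effective size are
\begin{align}
t(\beta)&=\ln\Big[1+\frac{N_0}{N}\,\frac{\beta-\beta_0}{\beta_R-\beta}\Big],\label{eq:clock}\\
\frac1{M(\beta)}&=\frac1{\beta_R-\beta_0}\Big[\frac{\beta_R-\beta}{N_0}+\frac{\beta-\beta_0}{N}\Big].\label{eq:size}
\end{align}

\section{Results and Discussion}

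\subsection{Continuous and discontinuous transformations}\label{sec:large}

Fix $\bar c$ in the interior of $\Delta$. Let $\ell_\beta$ be the affine function that supports the convex envelope of $f_\beta$ at $\bar c$, and put
\begin{equation}
J_\beta=f_\beta-\ell_\beta\ge0,\qquad K_\beta=\{c:J_\beta(c)=0\}.
\end{equation}
Thus $K_\beta$ is the set of phases given by the common-tangent construction. Define also
\begin{align*}
D(c)&=\sum_{i=0}^dc_i\ln(c_i/\bar c_i),\\
B(c)&=e(\bar c)+\nabla e(\bar c)\cdot(c-\bar c)-e(c).
\end{align*}
The height of $f_\beta$ above its tangent plane at $\bar c$ is $D-\beta B$. The solvus and classical spinodal temperatures are therefore
\begin{equation}
\begin{split}
k_BT_\sol&=\sup_{c\ne\bar c}\frac{B(c)}{D(c)},\\
k_BT_\spn&=\max_{v\ne0}\frac{-v\cdot\nabla^2e(\bar c)\,v}{v\cdot\nabla^2h(\bar c)\,v}.
\end{split}
\label{eq:temps}
\end{equation}
Letting $c\to\bar c$ shows that $T_\spn\le T_\sol<\infty$.

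Call the onset of decomposition \emph{continuous} if $K_\beta$ shrinks to $\bar c$ as $\beta$ decreases to $\beta_\sol=1/k_BT_\sol$. Call it \emph{discontinuous} if there is a fixed ball about $\bar c$ such that, for all $\beta$ slightly above $\beta_\sol$, at most one phase lies inside the ball and at least one lies outside. These definitions involve no cutoff.

\begin{theorem}\label{thm:large}
Let $d\ge1$, let $e$ be any polynomial, and let $0<T_R<T_\sol<T_0$.

(a) For each $\beta\in[\beta_0,\beta_R)$, as $N_0\to\infty$ with $N\ge N_0$ arbitrary,
\begin{equation}
\frac1M\ln p(c,t(\beta))\to-J_\beta(c)
\label{eq:ld}
\end{equation}
uniformly on $\Delta$. In particular, $p$ concentrates on $K_\beta$.

(b) $K_\beta=\{\bar c\}$ for $\beta<\beta_\sol$, and $\bar c\notin K_\beta$ for $\beta>\beta_\sol$. Decomposition thus begins at
\begin{equation}
t_{\rm inc}=\ln\Big[1+\frac{N_0}{N}\,\frac{\beta_\sol-\beta_0}{\beta_R-\beta_\sol}\Big].
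\label{eq:inc}
\end{equation}

(c) There is a nonzero polynomial $P$, depending only on $e$, such that the onset is discontinuous whenever $P(\bar c)\ne0$. The exceptional compositions have zero volume, and in a binary alloy they are finite in number.
\end{theorem}

The proof is given in Appendix~\ref{app:large}. Physically, a sudden quench under Eq.~(\ref{eq:eom}) passes through the same phases as a slow equilibrium cooling. The alloy decomposes when its effective temperature reaches the solvus, even if $T_R$ lies far below the spinodal. A continuous onset is possible only where the two surfaces touch.

It is classical that contact between the solvus and the spinodal requires a third derivative of the free energy to vanish \cite{gibbs,graf}. Part (c) needs more: that this condition cannot hold on an open set of compositions for \emph{any} choice of interaction parameters. This is deduced from a transcendence theorem of Ax \cite{ax}. The same theorem has recently been used to exclude curves of critical points of Gaussian mixtures \cite{amendola,okuno}, an idea that Ref.~\onlinecite{okuno} credits to Wang.

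For the regular solution, write $m=2c-1$, $\bar m=2\bar c-1$, and $b=\beta k_BT_c$. Then
\[
\frac{T_\sol}{T_c}=\frac{\bar m}{\operatorname{artanh}\bar m},\qquad \frac{T_\spn}{T_c}=1-\bar m^2 ,
\]
and these agree only at $\bar m=0$. After $t_{\rm inc}$ the phases lie at $\pm m_e$, where $m_e>0$ solves $m_e=\tanh[b(t)m_e]$. Conservation of $\bar m$ gives the limiting fraction of the minority phase,
\begin{equation}
f_p(t)=\frac12\Big(1-\frac{|\bar m|}{m_e(t)}\Big).
\end{equation}
Only the 50\;at.\% alloy has a continuous onset. In particular, the 40\;at.\% alloy that represents continuous decomposition in Ref.~\onlinecite{yamada} transforms discontinuously in the large-system limit.

The classical spinodal reappears when the initial state is allowed to vary. Replace Eq.~(\ref{eq:init}) by
\begin{equation}
p^0\propto\exp[-NI(c)+\lambda_0\cdot c],
\label{eq:general}
\end{equation}
where $I$ is a convex polynomial with unique minimum $I(\bar c)=0$. As $N\to\infty$, the state at time $t>0$ concentrates on the common-tangent set $K_t$ of $uI+(1-u)f_{\beta_R}$. The onset is the time after which $\bar c\notin K_t$, and it is classified as before.

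\begin{proposition}\label{prop:envelope}
If $T_\spn<T_R<T_\sol$, every initial state (\ref{eq:general}) has a discontinuous onset. If $T_R<T_\spn$, some initial state (\ref{eq:general}) has a continuous onset.
\end{proposition}

The construction, also in Appendix~\ref{app:large}, tunes the cubic term of $I$ to cancel that of the free energy. Thermal preparation leaves no such freedom.

\subsection{Exact spinodal curves}\label{sec:finite}

The finite-size criterion of Ref.~\onlinecite{yamada} asks whether the probability between the two peaks falls below a cutoff $\varepsilon$ per bin when the second phase emerges. For the density in $c$, the cutoff is $\kappa=R\varepsilon$. The values used there give $\kappa=5\times10^{-3}$.

That work does not define the instant of emergence precisely. It is taken here to be the birth of a second local maximum of $p$, with maxima at $c=0$ or $1$ included. A path is called \emph{$\kappa$-continuous} if a second peak is born and, at that instant, $p\ge\kappa$ everywhere from its birthplace to the parent peak.

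For the regular solution, define
\begin{align*}
G_n(m)&=\ln\Gamma\big(1+\tfrac n2(1+m)\big)+\ln\Gamma\big(1+\tfrac n2(1-m)\big),\\
\Psi_0(m)&=G_{N_0}(m)-\tfrac12N_0b_0m^2,\\
\Psi_R(m)&=G_N(m)-\tfrac12Nb_Rm^2,
\end{align*}
with $b_0=T_c/T_0$ and $b_R=T_c/T_R$. Assume
\begin{equation}
b_0\le\frac{N_0}{N_0+2},\qquad 1<b_R\le\frac N3 .
\label{eq:hyp}
\end{equation}
These conditions describe a quench from above to below $T_c$, and they hold for the examples of Ref.~\onlinecite{yamada}. Under them $\Psi_R''$ has one zero $x_R$ in $(0,1)$. For $0\le x\le x_R$ put
\begin{equation}
\begin{gathered}
u=\frac{\Psi_R''(x)}{\Psi_R''(x)-\Psi_0''(x)},\quad \Psi=u\Psi_0+(1-u)\Psi_R,\\
W(m)=\Psi(m)-\Psi(x)+\Psi'(x)(m+x),
\end{gathered}
\label{eq:W}
\end{equation}
and
\begin{equation}
Z(x)=\frac12\int_{-1}^1e^{-W}dm,\quad
X(x)=\frac{\int_{-1}^1me^{-W}dm}{2Z(x)} .
\label{eq:ZX}
\end{equation}

\begin{theorem}\label{thm:finite}
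Assume Eq.~(\ref{eq:hyp}) and $0<\kappa\le1$.

(a) $X$ increases strictly from $X(0)=0$. If $|\bar m|\ge X(x_R)$, the distribution has one peak at all times. Otherwise the number of peaks changes exactly once, from one to two. This happens at $t=-\ln u(x)$, where $X(x)=|\bar m|$, and the new peak is born with density $1/Z(x)$.

(b) The equation
\begin{equation}
Z(x_s)=1/\kappa
\label{eq:root}
\end{equation}
has at most one root in $(0,x_R)$. If the root exists, the path is $\kappa$-continuous if and only if
\begin{equation}
\big|\bar c-\tfrac12\big|\le\delta_s\equiv\tfrac12X(x_s).
\label{eq:spinodal}
\end{equation}
If it does not, every path that develops a second peak is $\kappa$-continuous.

(c) Fix $b_0<1<b_R$. Let $N_0\to\infty$, with $N\ge N_0$ arbitrary and $\ln(1/\kappa)=o(N_0)$. Then the root exists for large $N_0$, and
\begin{equation}
\delta_s=\Big[\frac{4}{9M_c}\ln\frac{M_c^{1/4}}{\kappa}\Big]^{1/4}\,[1+o(1)],
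\label{eq:law}
\end{equation}
where
\begin{equation}
\frac1{M_c}=\frac1{b_R-b_0}\Big[\frac{b_R-1}{N_0}+\frac{1-b_0}{N}\Big].
\label{eq:Mc}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:finite}. Parts (a) and (b) involve no large-size approximation. They replace a scan of trajectories over many compositions with one scalar equation for each annealing temperature. At small sizes Eq.~(\ref{eq:root}) should be used, since Eq.~(\ref{eq:law}) is only the leading term.

Part (c) accounts for the trends reported in Ref.~\onlinecite{yamada}. To leading order, the four parameters $N$, $N_0$, $T_0$, and $T_R$ enter only through $M_c$, the effective size at the moment the effective temperature passes $T_c$. Reducing $N_0$ reduces $M_c$ and widens the continuous interval. When $N_0<N$, lowering $T_R$ has the same effect, because $T_c$ is then passed earlier, while the state retains more of its broad initial distribution.

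When $N_0=N$, both temperatures drop out of $W$, since $\Psi=G_N-\frac12G_N''(x)m^2$. Wherever Eq.~(\ref{eq:root}) has a root, the kinetic spinodal is then exactly a pair of vertical lines in the phase diagram. For any ratio $N/N_0$ and fixed $\kappa$, Eq.~(\ref{eq:law}) gives
\[
\delta_s\sim\Big(\frac{\ln M_c}{9M_c}\Big)^{1/4}\to0 .
\]
No cutoff that is subexponential in $N_0$ yields an interval of nonzero limiting width.

\subsection{Scaling to dimensional time}\label{sec:time}

Dimensional time $t_d$ is related to $t$ by $dt_d=\tau\,dt$. A time-dependent $\tau$ fitted to experiment, as in Ref.~\onlinecite{yamada}, changes only the speed along the path. It leaves both classifications above unchanged. For constant $\tau$, the incubation time $\tau t_{\rm inc}$ diverges only logarithmically as $T_R$ approaches the solvus.

The absence of an activated delay is not caused by the mean-field approximation. Consider any finite eigenstructure $(E_j,g_j,c_j)$, such as the exact spectrum of a lattice model. Give each level its own constant relaxation time $0<\tau_j\le\tau_{\max}$:
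\begin{equation}
\frac{dp_j}{dt_d}=\frac{p_j}{\tau_j}\Big[-\ln\frac{p_j}{g_j}-\beta_RE_j+\alpha+\gamma\cdot c_j\Big].
\label{eq:levels}
\end{equation}
Here $\alpha$ and $\gamma$ enforce normalization and constant composition.

\begin{proposition}\label{prop:time}
Let a positive solution of Eq.~(\ref{eq:levels}) start from semi-grand canonical equilibrium at $T_0>T_R$. Let $F=\langle E\rangle-k_BT_R\langle s\rangle$, and let $Q$ be the mean energy at $T_0$ minus the equilibrium mean energy at $T_R$, at the same composition. Then
\begin{equation}
F(t_d)-F_{\rm eq}\le\frac{\tau_{\max}}{t_d}\Big(1-\frac{T_R}{T_0}\Big)Q .
\label{eq:bound}
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:time}. No barrier height enters this bound. The lifetime of a supersaturated state is at most inversely proportional to its excess free energy, so an activated nucleation rate has to be supplied through the relaxation times.

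\section{Conclusions}\label{sec:concl}

The selection of a decomposition mechanism by the SEAQT equation has been determined analytically. For the binary regular solution, the kinetic spinodal is given exactly by Eqs.~(\ref{eq:root}) and (\ref{eq:spinodal}). It is a finite-size boundary that closes onto the critical composition according to Eq.~(\ref{eq:law}). In large, thermally prepared alloys with any number of components and any polynomial mixing energy, decomposition starts at the time (\ref{eq:inc}) and is discontinuous for almost every composition. Inside the classical spinodal, a tuned initial state can still produce a continuous onset.

These results concern the model. They imply that reproducing a size-independent region of spinodal decomposition after a thermal quench requires an additional ingredient. Chemical ordering, which adds nonconserved variables, has not been treated here.

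\appendix

\section{Large-system limit}\label{app:large}

\subsection{Concentration on the common tangent}

Let $f=ah+q$ with $a>0$ and $q$ a polynomial. Let $\ell$ support the convex envelope of $f$ at $\bar c$, and put $J=f-\ell$ and $K=\{J=0\}$.

By Carath\'eodory's theorem and compactness, the envelope at $\bar c$ equals $\sum w_if(c^i)$ for some convex combination $\bar c=\sum w_ic^i$ with $w_i>0$. Then $\sum w_iJ(c^i)=0$, so every $c^i$ is in $K$, and $\bar c$ is in the convex hull of $K$. The set $K$ contains no boundary point of $\Delta$, because the derivative of $h$ from such a point toward the center is $-\infty$. Hence $\nabla\ell=\nabla f(c^i)$, and $\ell$ is unique.

Suppose that densities $p_M$ have mean $\bar c$ and the form
\[
p_M\propto\exp\{-M[f+r_M-\mu_M\cdot(c-\bar c)]\},
\]
with $\sup|r_M|\to0$ as $M\to\infty$. The condition on the mean says that $\mu_M$ minimizes the convex function
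\[
L_M(\mu)=\frac1M\ln\int_\Delta e^{-M[f+r_M-\mu\cdot(c-\bar c)]}\,dc .
\]
By Laplace's principle, $L_M$ converges pointwise to
\[
L(\mu)=\max_c\,[\mu\cdot(c-\bar c)-f(c)],
\]
and convexity makes the convergence locally uniform. The number $-L(\mu)$ is the value at $\bar c$ of the highest affine minorant of $f$ with slope $\mu$. Thus $L$ has the unique minimizer $\nabla\ell$, with value $-\ell(\bar c)$.

On any sphere about $\nabla\ell$, the function $L_M$ eventually exceeds its value at the center, so by convexity $\mu_M$ lies inside the sphere. Therefore $\mu_M\to\nabla\ell$ and $L_M(\mu_M)\to-\ell(\bar c)$, which gives
\begin{equation}
M^{-1}\ln p_M\to-J\quad\text{uniformly on }\Delta.
\label{eq:lemma}
\end{equation}
The same argument, applied to the functions $L$, shows that $J$ varies continuously with $f$ in the uniform norm. Consequently, if $f_n\to f$ uniformly, then $K_n$ eventually lies in any given neighborhood of $K$.

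\subsection{Proof of Theorem~\ref{thm:large}(a) and (b)}

Stirling's formula gives $\ln\Gamma(1+z)=z\ln z-z+O(\ln(2+z))$ for $z\ge0$. Hence $\ln g_n=-nh+O(\ln n)$ uniformly on $\Delta$. By concavity, $u\ln N_0+(1-u)\ln N\le\ln M$. Equation~(\ref{eq:thermal}) therefore reads
\[
\ln p=-Mf_\beta+\text{affine}+O(\ln M).
\]
Since $M\ge N_0$, Eq.~(\ref{eq:lemma}) proves (a).

The point $\bar c$ belongs to $K_\beta$ exactly when the tangent plane at $\bar c$ is a minorant, that is, when $D-\beta B\ge0$. In that case $J_\beta=D-\beta B$. By Eq.~(\ref{eq:temps}), this function is positive away from $\bar c$ if $\beta<\beta_\sol$, and it is negative somewhere if $\beta>\beta_\sol$. This proves (b).

\subsection{Proof of Theorem~\ref{thm:large}(c)}

Suppose first that $T_\spn<T_\sol$. Then $\nabla^2f_\beta$ is positive definite on a fixed ball about $\bar c$ for all $\beta$ near $\beta_\sol$, so $J_\beta$ has at most one zero there. For $\beta>\beta_\sol$, the set $K_\beta$ omits $\bar c$ but has $\bar c$ in its convex hull, so it has at least two points. The onset is discontinuous.

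It remains to confine the compositions with $T_\spn=T_\sol>0$. Write $\theta(c)=k_BT_\spn(c)$. Let $\mathcal C$ be the set of interior compositions at which $\theta>0$ and every vector $v$ with
\begin{equation}
(\nabla^2e+\theta\nabla^2h)\,v=0
\label{eq:null}
\end{equation}
also satisfies
\begin{equation}
(\nabla^3e+\theta\nabla^3h)[v,v,v]=0 .
\label{eq:cubic}
\end{equation}
If $T_\spn=T_\sol>0$ at $\bar c$, the nonnegative function $D-\beta_\sol B$ vanishes at $\bar c$ together with its first two derivatives along any such $v$. Its third derivative must then vanish too, so $\bar c\in\mathcal C$.

The second and third derivatives of $h$ are rational. Hence $\mathcal C$ is semialgebraic, by the Tarski--Seidenberg theorem \cite{bcr}. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. It thus suffices to show that $\mathcal C$ contains no nonempty open set.

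Suppose that it contains one, $U$. The function $\theta$ is the largest eigenvalue of the real-analytic symmetric matrix $-(\nabla^2h)^{-1/2}\nabla^2e\,(\nabla^2h)^{-1/2}$. Its multiplicity is upper semicontinuous, and so is constant near a point of $U$ where it is smallest. There $\theta$ and its spectral projector are analytic. One can therefore choose an analytic, nonvanishing vector field $v$ satisfying Eq.~(\ref{eq:null}).

Differentiate $v\cdot(\nabla^2e+\theta\nabla^2h)v=0$ along $v$. The terms containing derivatives of $v$ vanish by Eq.~(\ref{eq:null}), and Eq.~(\ref{eq:cubic}) leaves
\[
(v\cdot\nabla\theta)\,(v\cdot\nabla^2h\,v)=0 .
\]
Thus $\theta$ has a constant value $\theta_1>0$ on an integral curve $c(\sigma)$ of $v$. By Eq.~(\ref{eq:null}), $\nabla e+\theta_1\nabla h$ is also constant on this curve. For some constants $\mu_i$,
\begin{equation}
y_i(\sigma)\equiv\ln\frac{c_i(\sigma)}{c_0(\sigma)}=\frac{\mu_i-\partial_ie(c(\sigma))}{\theta_1}.
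\label{eq:curve}
\end{equation}

Ax's theorem \cite{ax} states the following. If $z_1,\dots,z_k$, with $k\ge1$, are complex power series in one variable, without constant terms and linearly independent over $\mathbb Q$, then
\begin{equation}
\operatorname{tr.deg}_{\mathbb C}\mathbb C(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k})\ge k+1 .
\label{eq:ax}
\end{equation}
The curve is analytic and not constant, so the series $y_i(\sigma)-y_i(0)$ are not all zero. Choose among them a basis $z_1,\dots,z_k$ of their rational span, and let $\mathcal F=\mathbb C(e^{z_1},\dots,e^{z_k})$.

Each $e^{y_i}$ is a constant times a product of rational powers of the $e^{z_j}$, so it is algebraic over $\mathcal F$. The same follows for $c_i=e^{y_i}/(1+\sum_je^{y_j})$. Since the mixing energy is a polynomial, Eq.~(\ref{eq:curve}) then makes each $z_j$ algebraic over $\mathcal F$. The transcendence degree in Eq.~(\ref{eq:ax}) is therefore at most $k$, a contradiction. This proves (c).

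\subsection{Proof of Proposition~\ref{prop:envelope}}

Put $\varphi=D-\beta_RB$. By Eq.~(\ref{eq:sol}), the limit (\ref{eq:lemma}) applies for each $t>0$ with $M=N$ and $f=uI+(1-u)\varphi$. Moreover, $\bar c\in K_t$ exactly when $f\ge0$.

If $T_\spn<T_R<T_\sol$, then $\varphi$ is negative somewhere, so the onset time is finite. Also, $\varphi$ is strictly convex on a ball about $\bar c$. The same holds for $f$ at every $t>0$ and for every convex $I$. That ball never contains two phases, and the onset is discontinuous.

If $T_R<T_\spn$, let $-a<0$ be the smallest eigenvalue of $\nabla^2\varphi(\bar c)$. With $z=c-\bar c$, take
\[
I=\tfrac12a|z|^2-\tfrac16\nabla^3\varphi(\bar c)[z,z,z]+C|z|^4 .
\]
The eigenvalues of $\nabla^2I$ are at least $a-C_1|z|+4C|z|^2$, with $C_1$ independent of $C$. Because $\varphi$ is bounded on $\Delta$ and smooth near $\bar c$, it differs from its cubic Taylor polynomial by at most $C_2|z|^4$. For large $C$, therefore, $I$ is strictly convex and
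\[
I+\varphi\ge(C-C_2)|z|^4>0\quad(z\ne0).
\]
Since $f=(2u-1)I+(1-u)(I+\varphi)$, it follows that $K_t=\{\bar c\}$ for $t\le\ln2$. For $t>\ln2$, the Hessian of $f$ at $\bar c$ has the negative eigenvalue $(2u-1)a$, so $\bar c\notin K_t$. By the remark after Eq.~(\ref{eq:lemma}), $K_t$ shrinks to $\bar c$ as $t$ decreases to $\ln2$. The onset is continuous.

\section{Finite-size spinodal}\label{app:finite}

\subsection{Number of peaks}

Equation~(\ref{eq:thermal}) takes the form $p\propto e^{-\Psi(m)+\eta m}$, with $\Psi=u\Psi_0+(1-u)\Psi_R$ and $u=e^{-t}$. The mean of $m$ increases strictly with $\eta$ and vanishes at $\eta=0$. By symmetry, assume $\bar m\ge0$, so that $\eta\ge0$.

The series for the trigamma function gives
\begin{equation}
G_n''(m)=\frac{n^2}4\sum_{k\ge1}\sum_\pm\Big[k+\frac n2(1\pm m)\Big]^{-2}.
\label{eq:series}
\end{equation}
Hence $\Psi$ is even, with $\Psi^{(4)}>0$ and $\Psi^{(6)}>0$. It follows that $\Psi'''$ is odd and increasing, and that $\Psi''$ and $\Psi^{(4)}$ increase with $|m|$. Comparison with integrals gives $n^2/(n+2)<G_n''(0)<n$, and the series also gives $G_n''(1)>\pi^2n^2/24$. By Eq.~(\ref{eq:hyp}),
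\[
\Psi_0''>0,\qquad\Psi_R''(0)<0<\Psi_R''(1).
\]

Let $t_c$ be the time at which $\Psi''(0)=0$. For $t\le t_c$, the function $\Psi$ is strictly convex and $p$ has one peak. For $t>t_c$, the function $\Psi''$ has exactly two zeros $\pm x(t)$, and $x$ is related to $u$ by Eq.~(\ref{eq:W}). Since
\begin{equation}
(e^t-1)\,\partial_t\Psi=\Psi-\Psi_0 ,
\label{eq:dPsi}
\end{equation}
one has $(e^t-1)\dot x=\Psi_0''(x)/\Psi'''(x)>0$. Thus $x$ increases smoothly from $0$ to $x_R$.

For $t>t_c$, the slope $\Psi'$ increases on $[-1,-x]$, decreases on $[-x,x]$, and increases on $[x,1]$. Put $\eta_f=\Psi'(-x)=-\Psi'(x)>0$. The function $\Psi-\eta m$ has exactly one local minimum in $(x,1]$ and none in $[-x,x]$. In $[-1,-x)$ it has one if $\eta<\eta_f$ and none otherwise.

At $\eta=\eta_f$, the density in $c$ is $q=e^{-W}/Z$ and the mean of $m$ is $X$. Therefore
\begin{equation}
p\text{ has two peaks}\iff\bar m<X(x(t)).
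\label{eq:two}
\end{equation}
The density $q$ increases strictly up to its peak, with a stationary inflection at $m=-x$, and decreases strictly beyond the peak. Its smallest value from the inflection to the peak is $q(-x)=1/Z$.

\subsection{Proof of Theorem~\ref{thm:finite}(a)}

Averages in this and the next subsection are taken with respect to $q$. Let $W_0$ be the expression for $W$ in Eq.~(\ref{eq:W}) with $\Psi_0$ in place of $\Psi$. It is the height of the strictly convex function $\Psi_0$ above its tangent at $-x$, so $W_0>0$ for $m\ne-x$.

At fixed $\Psi$, the derivative of $W$ with respect to $x$ is $\Psi''(x)(m+x)=0$. Equation~(\ref{eq:dPsi}) thus gives $(e^t-1)\dot W=W-W_0$, and hence
\begin{align}
(e^t-1)\dot X={}&\Psi_0'(x)\operatorname{Var}(m)+\Cov(m,\Psi_0)\nonumber\\
&+\Cov(m,\ln q),\label{eq:dX}\\
(e^t-1)\frac{d\ln Z}{dt}={}&\langle W_0\rangle+\langle\ln q\rangle+\ln Z .\label{eq:dZ}
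\end{align}

The first term on the right of Eq.~(\ref{eq:dX}) is positive. For the second, the mean of $m$ given $|m|=r$ is $r\tanh(\eta_fr)$. This and $\Psi_0(r)$ both increase with $r$, so $\Cov(m,\Psi_0)\ge0$ by Chebyshev's covariance inequality.

For the third term, take $0<y<\max q$. The set $\{q\ge y\}$ is an interval $[m_-,m_+]$ whose ends vary continuously with $y$. Its midpoint $\xi(y)$ is nonnegative, because $q(m)>q(-m)$ for $m>0$. The midpoint is also nondecreasing in $y$, as follows.

Where $m_+=1$, this holds because $m_-$ is nondecreasing. Where $m_+<1$, one has $m_-\ge-m_+>-1$, so $W(m_-)=W(m_+)$. Two integrations by parts then give
\begin{multline*}
(m_+-m_-)[W'(m_-)+W'(m_+)]\\
=\int_{m_-}^{m_+}(m-m_-)(m_+-m)\,\Psi'''(m)\,dm .
\end{multline*}
The weight in this integral is symmetric about $\xi\ge0$. Since $\Psi'''$ is odd and increasing, $\Psi'''(\xi+z)+\Psi'''(\xi-z)\ge0$, and the integral is nonnegative. Thus $W'(m_+)\ge|W'(m_-)|$. Except at the single level where $m_-=-x$,
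\[
2y\,\frac{d\xi}{dy}=\frac1{|W'(m_-)|}-\frac1{W'(m_+)}\ge0 .
\]

Now choose a point $(m,y)$ uniformly from the region under the graph of $q$. Then $m$ is distributed according to $q$, its mean given $y$ is $\xi(y)$, and the mean of $\ln y$ given $m$ is $\ln q(m)-1$. By Chebyshev's inequality again,
\[
\Cov(m,\ln q)=\Cov(m,\ln y)=\Cov(\xi(y),\ln y)\ge0 .
\]
Hence $\dot X>0$. At $x=0$ the function $W$ is even, so $X(0)=0$. Together with Eq.~(\ref{eq:two}), this proves (a).

\subsection{Proof of Theorem~\ref{thm:finite}(b)}

Since $q$ is a probability density on $0\le c\le1$, Jensen's inequality gives $\langle\ln q\rangle\ge0$. By Eq.~(\ref{eq:dZ}), $\dot Z>0$ whenever $Z\ge1$. At $x=0$, the function $W$ is positive for $m\ne0$, so $Z(0)<1\le1/\kappa$. Thus $Z$ reaches $1/\kappa$ at most once, and it stays above that value afterward.

By (a), a path is $\kappa$-continuous exactly when its birth parameter $x$ satisfies $Z(x)\le1/\kappa$. The monotonicity of $X$ turns this into (b).

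\subsection{Proof of Theorem~\ref{thm:finite}(c)}

Equation~(\ref{eq:Mc}) shows that $M_c/N_0$ lies between $1$ and $(b_R-b_0)/(b_R-1)$. Hence $\Lambda=\ln(M_c^{1/4}/\kappa)$ satisfies $\Lambda\to\infty$ and $\Lambda/M_c\to0$. Fix $a>0$, and evaluate Eq.~(\ref{eq:ZX}) at
\[
x=\Big(\frac{4a\Lambda}{9M_c}\Big)^{1/4}\to0 .
\]

Uniformly for $|m|\le\frac12$ and $0\le u\le1$, Eq.~(\ref{eq:series}) gives
\begin{align*}
\Psi''(m)&=M\big[(1-m^2)^{-1}-b\big]+O(1),\\
\Psi^{(4)}(m)&=M\big[(1+m)^{-3}+(1-m)^{-3}\big]+O(1).
\end{align*}
The first formula with $u=0$ shows that $x<x_R$ for large $N_0$. With $u=u(x)$, the condition $\Psi''(x)=0$ forces $b\to1$. Equation~(\ref{eq:size}) then gives $M/M_c\to1$, so
\[
A\equiv Mx^4\sim\tfrac49a\Lambda\to\infty .
\]

Put $w(z)=W(xz)/A$ for $|z|\le1/x$. Then $w^{(4)}\to2$ locally uniformly, and $w^{(4)}\ge w^{(4)}(0)\ge1$ everywhere for large $N_0$. In addition,
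\[
w'''(0)=w''(-1)=w'(-1)=w(-1)=0 .
\]
It follows that
\[
w(z)\to\tfrac1{12}(z+1)^3(z-3)
\]
locally uniformly, together with its first four derivatives. Taylor's theorem at $0$ gives the uniform bound $w(z)\ge z^4/24-C(1+z^2)$ on the whole domain.

The limiting quartic has its unique minimum, $-9/4$, at $z=2$. The uniform bound controls the tails, so Laplace's principle yields
\[
X(x)=[2+o(1)]\,x,\qquad \ln\int e^{-Aw}dz=\big[\tfrac94+o(1)\big]A .
\]
Using $Z=\frac x2\int e^{-Aw}dz$ and $\ln x=\frac14\ln(A/M)$, one obtains
\[
\ln[\kappa Z(x)]=[a-1+o(1)]\,\Lambda .
\]
For large $N_0$ this is negative if $a<1$ and positive if $a>1$. The root $x_s$ therefore exists and lies between the corresponding values of $x$. Since $X$ is increasing, letting $a\to1$ from both sides proves Eq.~(\ref{eq:law}).

\section{Bound in dimensional time}\label{app:time}

The proof of Proposition~\ref{prop:time} adapts the standard Lyapunov argument for Hessian gradient flows \cite{alvarez}. Let $\pi$ be the equilibrium distribution at $T_R$ with mean composition $\bar c$, and let $H(p|\pi)=\sum_jp_j\ln(p_j/\pi_j)$. Since the mean compositions agree,
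\[
H(p|\pi)=\beta_R(F-F_{\rm eq}).
\]

The bracket in Eq.~(\ref{eq:levels}), denoted $Y_j$, equals $-\ln(p_j/\pi_j)$ plus an affine function of $c_j$. Affine functions sum to zero against both $dp_j/dt_d$ and $p_j-\pi_j$. Hence
\[
\frac{dH(p|\pi)}{dt_d}=-\sum_j\frac{p_jY_j^2}{\tau_j}\le0 .
\]
Every term of
\[
\mathcal L=\sum_j\tau_j\big[\pi_j\ln(\pi_j/p_j)-\pi_j+p_j\big]
\]
is nonnegative, and
\[
\frac{d\mathcal L}{dt_d}=\sum_j(p_j-\pi_j)Y_j=-H(p|\pi)-H(\pi|p).
\]
Integrating, and using the monotonicity of $H(p|\pi)$, gives
\[
t_d\,H(p|\pi)\le\mathcal L(0)\le\tau_{\max}H(\pi|p^0).
\]
Finally, $H(\pi|p^0)\le H(\pi|p^0)+H(p^0|\pi)=(\beta_R-\beta_0)Q$. Division by $\beta_Rt_d$ gives Eq.~(\ref{eq:bound}).

\end{document}
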